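\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Extremes of the scale-inhomogeneous Gaussian free field]
{A short proof for the maximum and the high points of the
scale-inhomogeneous Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}
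\subjclass[2020]{60G70, 60G15, 82B44}
\keywords{extreme value theory, Gaussian free field, concentration of measure}

\begin{abstract}
We give a short proof of the two theorems of Arguin and Ouimet on the
two-dimensional Gaussian free field with scale-dependent variance: the first
order of the maximum and the log-number of high points. One argument yields
both, with polynomial bounds on the error probabilities. The upper bound is a
summation by parts followed by union bounds. The lower bound is a crude second
moment estimate, which Gaussian concentration of the $k$-th largest value makes
sharp. About the free field, we use only the Markov property and the
logarithmic growth of the potential kernel.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}

A \emph{box} $B\subseteq\Z^2$ is a product of two finite integer intervals. Its
boundary $\partial B$ consists of the points of $B$ that have a neighbor outside
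$B$, and $B^o=B\setminus\partial B$. Write $\mathscr{E}_x$ for the expectation
of a simple random walk $(W_k)_{k\ge0}$ started at $x$, write
$\tau_{\partial B}$ for its hitting time of $\partial B$, and set
\[
  G_B(x,y)=\frac{\pi}{2}\,\mathscr{E}_x\Bigg[\sum_{k<\tau_{\partial B}}
  1_{\{W_k=y\}}\Bigg],\qquad x\in B,\ y\in\Z^2 .
\]
The Gaussian free field (GFF) on $V_N=\{0,\dots,N\}^2$ is the centered Gaussian
vector $\{\phi_v\}_{v\in V_N}$ with covariance $G_{V_N}$.

Let $\|\cdot\|$ denote the supremum norm. The neighborhoods of $v\in V_N$ are
the boxes
\[
  [v]_0=V_N,\qquad
  [v]_s=\big\{x\in V_N:\|x-v\|\le\tfrac12N^{1-s}\big\},\quad 0<s\le1 .
\]
Let $\F_v(s)$ be the $\sigma$-algebra generated by
$\{\phi_x:x\in V_N\setminus[v]_s^o\}$, and put
\[
  \phi_v(s)=\EE[\phi_v\mid\F_v(s)],\qquad s\in[0,1].
\]
This is a Gaussian martingale running from $\phi_v(0)=0$ to $\phi_v(1)=\phi_v$.
In particular, its increments after $s$ are independent of $\F_v(s)$.

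Fix $\sigma_1,\dots,\sigma_M>0$ and
$0=\lambda_0<\lambda_1<\dots<\lambda_M=1$, and let $\sigma$ be the step
function equal to $\sigma_i$ on $(\lambda_{i-1},\lambda_i]$.

\begin{definition}[\citealp{AO}]\label{def:field}
The \emph{scale-inhomogeneous GFF}, or
$(\boldsymbol\sigma,\boldsymbol\lambda)$-GFF, is the field
\[
  \psi_v=\sum_{i=1}^M\sigma_i\big(\phi_v(\lambda_i)-\phi_v(\lambda_{i-1})\big),
  \qquad v\in V_N .
\]
\end{definition}

\subsection{Main results}

Write $\J_f(s,t)=\int_s^tf(r)\,dr$ and $\J_f(s)=\J_f(0,s)$. Let $\bar\sigma$ be
the positive, non-increasing, left-continuous step function for which
$\J_{\bar\sigma^2}$ is the concave hull of $\J_{\sigma^2}$. It takes values
$\bar\sigma_1>\dots>\bar\sigma_m$ on intervals $(\lambda^{j-1},\lambda^j]$,
where the points $0=\lambda^0<\dots<\lambda^m=1$ are among the $\lambda_i$. The
hull lies above $\J_{\sigma^2}$ and touches it at every $\lambda^j$, so
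\begin{equation}\label{eq:hull}
  \J_{\sigma^2}(\lambda^{j-1},s)\le\bar\sigma_j^2\,(s-\lambda^{j-1})
  \quad\text{for }s\in[\lambda^{j-1},\lambda^j],
  \text{ with equality at }s=\lambda^j .
\end{equation}
The \emph{critical levels} are $\gamma^0=0$ and
\[
  \gamma^l=\int_0^1\frac{\sigma^2(s)}{\bar\sigma(s\wedge\lambda^l)}\,ds,
  \quad 1\le l\le m .
\]
The last one is $\gamma^\star=\gamma^m=\J_{\sigma^2/\bar\sigma}(1)$. For
$\gamma\in\R$, the set of \emph{$\gamma$-high points} is
\[
  \HH_N^\gamma=\{v\in V_N:\psi_v\ge\gamma\log N^2\}.
\]
We reprove the following two results, which are Theorems 1.2 and 1.3 of
\citet{AO}.

\begin{theorem}[First order of the maximum]\label{thm:max}
As $N\to\infty$,
\[
  \frac{\max_{v\in V_N}\psi_v}{\log N^2}\longrightarrow\gamma^\star
  \quad\text{in probability.}
\]
\end{theorem}

\begin{theorem}[Log-number of high points]\label{thm:high}
Let $1\le l\le m$ and $\gamma^{l-1}\le\gamma<\gamma^l$. As $N\to\infty$,
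\[
  \frac{\log|\HH_N^\gamma|}{\log N^2}\longrightarrow
  \Ent_\gamma:=1-\lambda^{l-1}
  -\frac{\big(\gamma-\J_{\sigma^2/\bar\sigma}(\lambda^{l-1})\big)^2}
        {\J_{\sigma^2}(\lambda^{l-1},1)}
  \quad\text{in probability.}
\]
\end{theorem}

In both theorems, the proof shows that a deviation of any fixed size from the
limit has probability at most $N^{-c}$, for some $c>0$ and all large $N$. It is
convenient to set $\Ent_{\gamma^\star}=0$.

\subsection{Related works}

For constant $\sigma$, Theorem \ref{thm:max} is due to \citet{BDG} and Theorem
\ref{thm:high} to \citet{Daviaud}. The field with $M=2$ appeared in \citet{AZ}.
The role of the concave hull was known earlier for generalized random energy
models, see \citet{CCP} and \citet{BK}. \citet{Ouimet} used the two theorems to
compute the free energy of $\psi$. Finer results on the maximum, under extra
conditions on $\sigma$, were obtained by \citet{Fels} and \citet{FH} through
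comparison with branching random walks and further second moment estimates.

The closest work is the original proof in \citet{AO}. Its upper bounds
decompose according to the first scale at which an optimal path is exceeded,
and then estimate iterated Gaussian integrals recursively. Its lower bounds
follow \citet{Kistler}: the scales are cut into many blocks and the first
blocks are discarded, so that the second moment matches the square of the first
up to a factor $1+o(1)$. Both rest on an appendix of Green function estimates
with a case analysis near $\partial V_N$. We keep from that paper the idea of
following a point along the scales and of passing to representatives at each
scale. We need neither the iterated integrals, nor the blocks, nor the matching
of moments, and the Green function estimates reduce to Lemma \ref{lem:green}.

The tools we use instead all have precedents. Summation by parts against a
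monotone exponential tilt is familiar from time-inhomogeneous branching random
walks, see \citet{Mallein}. Our moment estimates are modeled on the
Cameron--Martin argument of \citet{Berestycki} for Gaussian multiplicative
chaos, which \citet{Wu} adapted to partition functions of time-inhomogeneous
branching random walks. Covariance estimates for $\psi$ with an error
$O(\sqrt{\log N})$, the precision we work with, appear in \citet{Ouimet}.
Repairing a weak second moment bound by concentration is an idea of
\citet{Frieze} from the theory of random graphs. \citet{CDD} used Gaussian
concentration in another way, to deduce the size of level sets from the maximum
when the latter saturates the union bound; that hypothesis fails here when
$m>1$. Our contribution is to combine these tools through the identity
\eqref{eq:key} and an order statistic, and to give a short proof of Lemma
\ref{lem:green}(b).

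\section{Outline of Proof}

Given a level $\gamma$, we divide the increments of $\psi_v$ by
$\bar\sigma\vee\theta$, where the constant $\theta$ depends on $\gamma$. The
result is a martingale $Y_v(s)$ whose variance is about $q(s)\log N$, for a
function $q$ satisfying
\[
  q(s)\le s,\qquad q(s)=s\ \text{ where }\bar\sigma\vee\theta\text{ jumps},
  \qquad q(1)=1-\Ent_\gamma .
\]
Let $D_v(s)=Y_v(s)-q(s)\log N^2$. Since $\bar\sigma\vee\theta$ is
non-increasing, $\psi_v-\gamma\log N^2$ is a combination with \emph{nonnegative}
coefficients of $D_v(1)$ and of the values of $D_v$ at the jumps.

For the upper bound, note that at a jump $s$ the field $v\mapsto Y_v(s)$ has
essentially $N^{2s}$ distinct values, of variance at most about $s\log N$. By a
union bound, no $D_v(s)$ is positive to first order. A high point must therefore
have $D_v(1)\ge0$ to first order, and Markov's inequality allows only about
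$N^{2-2q(1)}$ such points.

For the lower bound, we count the points where $|D_v|$ stays below
$3\sqrt{\log N}$ at all scales. The inequality $q(s)\le s$ makes the second
moment of this count at most $N^{o(1)}$ times its squared mean. Hence, with
probability at least $N^{-o(1)}$, there are $k=N^{2\Ent_\gamma-o(1)}$ points of
height about $\gamma\log N^2$. But the $k$-th largest value of $\psi$ deviates
from its mean by $\eps\log N$ only with probability $N^{-c}$. The two facts are
compatible only if that mean is at least $(\gamma-o(1))\log N^2$.

The maximum is the case $\gamma=\gamma^\star$ of the same argument.

\section{Proofs of the main results}

\subsection{Preliminaries}

The positive constants $c$, $C$ and those implicit in $O(1)$ may change from
line to line. They may depend on $\boldsymbol\sigma$, $\boldsymbol\lambda$,
$\gamma$ and $\eps$, but never on $N$, on points of $V_N$ or on scales
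$s,t,\rho$. We take $N$ large whenever needed, and $\VV$ denotes the variance
under $\PP$.

The function $\theta\mapsto\J_{\sigma^2/(\bar\sigma\vee\theta)}(1)$ is a
continuous decreasing bijection from $[\bar\sigma_m,\infty)$ onto
$(0,\gamma^\star]$, and it maps $\bar\sigma_l$ to $\gamma^l$. Fix
$\gamma\in(0,\gamma^\star]$, let $\theta$ be its preimage, and define
\[
  w=\bar\sigma\vee\theta,\qquad w_j=w(\lambda^j),\qquad
  q(s)=\J_{\sigma^2/w^2}(s).
\]
If $\gamma^{l-1}\le\gamma\le\gamma^l$, then $w=\bar\sigma$ on
$(0,\lambda^{l-1}]$ and $w=\theta$ on $(\lambda^{l-1},1]$. Since
$w\ge\bar\sigma$ everywhere, \eqref{eq:hull} gives
\begin{equation}\label{eq:q}
  q(s)\le s\quad\text{for all }s,\qquad
  q(\lambda^j)=\lambda^j\quad\text{for }j<l .
\end{equation}
Moreover,
\[
  \gamma=\J_{\sigma^2/\bar\sigma}(\lambda^{l-1})
         +\frac{\J_{\sigma^2}(\lambda^{l-1},1)}{\theta},\qquad
  q(1)=\lambda^{l-1}+\frac{\J_{\sigma^2}(\lambda^{l-1},1)}{\theta^2}.
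\]
Eliminating $\theta$, we find
\begin{equation}\label{eq:entropy}
  \Ent_\gamma=1-q(1).
\end{equation}
This also holds for $\gamma=\gamma^\star$, where $w=\bar\sigma$ and $q(1)=1$.
As $q(1)$ is continuous in $\theta$ and tends to $0$ when $\theta\to\infty$, the
map $\gamma\mapsto\Ent_\gamma$ is continuous on $[0,\gamma^\star]$.

Now define the Gaussian martingale $Y_v$ and its shifted version $D_v$ by
\begin{align*}
  Y_v(s)&=\sum_{i=1}^M\frac{\sigma_i}{w(\lambda_i)}
   \big(\phi_v(s\wedge\lambda_i)-\phi_v(s\wedge\lambda_{i-1})\big),\\
  D_v(s)&=Y_v(s)-q(s)\log N^2 .
\end{align*}
The function $w$ is constant on each $(\lambda^{j-1},\lambda^j]$, so
\[
  \psi_v=\sum_{j=1}^m w_j\big(Y_v(\lambda^j)-Y_v(\lambda^{j-1})\big),\qquad
  \gamma=\sum_{j=1}^m w_j\big(q(\lambda^j)-q(\lambda^{j-1})\big).
\]
Summation by parts yields the key identity
\begin{equation}\label{eq:key}
  \psi_v-\gamma\log N^2
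  =\theta\,D_v(1)+\sum_{j=1}^{l-1}(w_j-w_{j+1})\,D_v(\lambda^j).
\end{equation}
Its coefficients are nonnegative and add up to $w_1$.

Let $d_v$ be the distance from $v$ to $\partial V_N$, and let
$U_N=\{v\in V_N:d_v\ge N/4\}$. By Lemma \ref{lem:green}(a) and the orthogonality
of martingale increments, for $s\le t$ we have
$\VV(\phi_v(t)-\phi_v(s))\le(t-s)\log N+C$, with equality up to $O(1)$ when
$v\in U_N$. Summing over the intervals $(\lambda_{i-1},\lambda_i]$ gives the
first two estimates below. The third follows from Lemma \ref{lem:green}(b),
applied at the scales $s\wedge\lambda_i\le s$.
\begin{align}
  \VV\big(Y_v(t)-Y_v(s)\big)&\le(q(t)-q(s))\log N+C
     &&\text{if }v\in V_N,\ s\le t,\label{eq:var.up}\\
  \VV\big(Y_v(s)\big)&=q(s)\log N+O(1)
     &&\text{if }v\in U_N,\label{eq:var.eq}\\
  \VV\big(Y_u(s)-Y_v(s)\big)&\le C
     &&\text{if }\|u-v\|\le N^{1-s}.\label{eq:var.close}
\end{align}

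Finally, if $Z$ is a centered Gaussian variable with $\VV(Z)\le p\log N+b$,
then Markov's inequality for $e^{2Z}$ gives
\begin{equation}\label{eq:tail}
  \PP\big(Z\ge p\log N^2+x\big)\le N^{-2p}\,e^{2b-2x},\qquad x\in\R .
\end{equation}

\subsection{Upper and lower bounds}

\begin{lemma}[Upper bound]\label{lem:upper}
For $\gamma\in(0,\gamma^\star]$ and $\eps>0$, there is $c>0$ such that, for
large $N$,
\[
  \PP\big(|\HH_N^{\gamma+\eps}|\ge N^{2\Ent_\gamma}\big)\le N^{-c}.
\]
\end{lemma}

\begin{proof}
Put $\eta=\eps/(2w_1)$. Let $s=\lambda^j$ with $1\le j<l$, so that $q(s)=s$. The
grid $R=V_N\cap\lceil N^{1-s}\rceil\Z^2$ has at most $4N^{2s}$ points, and each
$v\in V_N$ is within distance $N^{1-s}$ of some $\hat v\in R$. By
\eqref{eq:var.up} and \eqref{eq:tail},
\[
  \PP\Big(\max_{z\in R}D_z(s)\ge\eta\log N^2\Big)
  \le4N^{2s}\cdot CN^{-2s-4\eta}.
\]
By \eqref{eq:var.close} and the Gaussian tail bound,
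\[
  \PP\Big(\max_{v\in V_N}\big(D_v(s)-D_{\hat v}(s)\big)\ge\eta\log N^2\Big)
  \le(N+1)^2e^{-c(\log N)^2}.
\]
Hence, outside an event of probability $CN^{-4\eta}$, we have
$D_v(\lambda^j)<2\eta\log N^2$ for all $v\in V_N$ and $1\le j<l$. In that case,
\eqref{eq:key} forces $D_v(1)\ge2\eta\log N^2$ for every
$v\in\HH_N^{\gamma+\eps}$. By \eqref{eq:var.up}, \eqref{eq:tail} and
\eqref{eq:entropy}, the expected number of points with this last property is at
most
\[
  CN^{2-2q(1)-8\eta}=CN^{2\Ent_\gamma-8\eta}.
\]
Markov's inequality concludes the proof.
\end{proof}

\begin{lemma}[Lower bound]\label{lem:lower}
For $\gamma\in(0,\gamma^\star]$ and $\eps>0$, there is $c>0$ such that, for
large $N$,
\[
  \PP\big(|\HH_N^{\gamma-\eps}|<N^{2\Ent_\gamma-\eps}\big)\le N^{-c}.
\]
\end{lemma}

\begin{proof}
Write $h=\sqrt{\log N}$, and define
\[
  A_v=\big\{|D_v(s)|\le3h\text{ for all }s\in[0,1]\big\},\qquad
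  \NN=\sum_{v\in U_N}1_{A_v}.
\]

\emph{First moment.} Fix $v\in U_N$, and let $\QQ$ have density
$\exp\big(2Y_v(1)-2\VV(Y_v(1))\big)$ with respect to $\PP$. By the
Cameron--Martin formula (Lemma \ref{lem:standard}(a)), the process
$\widetilde Y(s)=Y_v(s)-2\VV(Y_v(s))$ has under $\QQ$ the law that $Y_v$ has
under $\PP$. It is thus a martingale with finitely many steps, one for each
change of the box $[v]_s$. By \eqref{eq:var.eq}, it differs from $D_v$ by
$O(1)$, and its final variance is at most $h^2+C$. Kolmogorov's maximal
inequality gives
\[
  \QQ(A_v^c)\le\QQ\Big(\max_s|\widetilde Y(s)|>2h\Big)
  \le\frac{h^2+C}{4h^2}\le\frac12 .
\]
On $A_v$, the density of $\QQ$ is at most $N^{2q(1)}e^{6h+C}$. Therefore
$\PP(A_v)\ge N^{-2q(1)}e^{-Ch}$, and
\begin{equation}\label{eq:first}
  \EE[\NN]\ge N^{2\Ent_\gamma}e^{-Ch}.
\end{equation}

\emph{Second moment.} For $u,v\in U_N$, define $\rho\in(0,1]$ by
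$N^{1-\rho}=\|u-v\|\vee1$. The increment $\Delta=Y_v(1)-Y_v(\rho)$ is
independent of $\F_v(\rho)$. By the Markov property \eqref{eq:markov},
$Y_u(1)-Y_u(\rho)$ is a function of the field in $[u]_\rho$, and this box does
not meet $[v]_\rho^o$. So $Y_u(1)-Y_u(\rho)$ is $\F_v(\rho)$-measurable, as is
$Y_v(\rho)$. It follows that
\[
  \Cov\big(Y_u(1),\Delta\big)=\Cov\big(Y_u(\rho)-Y_v(\rho),\Delta\big)\le Ch,
\]
by the Cauchy--Schwarz inequality, \eqref{eq:var.close} and \eqref{eq:var.up}.
With $Z=Y_u(1)+\Delta$ and $p=2q(1)-q(\rho)$, we deduce from \eqref{eq:var.up}
that $\VV(Z)\le p\log N+Ch$. On $A_u\cap A_v$, we have $Z\ge p\log N^2-9h$.
Thus, by \eqref{eq:tail} and $q(\rho)\le\rho$,
\[
  \PP(A_u\cap A_v)\le N^{-4q(1)+2\rho}\,e^{Ch}
  =\frac{N^{2-4q(1)}\,e^{Ch}}{(\|u-v\|\vee1)^2}.
\]
Since $\sum_{u,v\in U_N}(\|u-v\|\vee1)^{-2}\le CN^2\log N$, we obtain
\begin{equation}\label{eq:second}
  \EE[\NN^2]\le N^{4\Ent_\gamma}e^{Ch}.
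\end{equation}

\emph{Concentration.} Let $k=\lceil\frac12\EE[\NN]\rceil\ge1$, and let $\xi$ be
the $k$-th largest of the values $\psi_v$, $v\in V_N$. On $A_v$, the identity
\eqref{eq:key} gives $\psi_v\ge\gamma\log N^2-3w_1h$. By the Paley--Zygmund
inequality (Lemma \ref{lem:standard}(b)), \eqref{eq:first} and
\eqref{eq:second},
\begin{equation}\label{eq:weak}
  \PP\big(\xi\ge\gamma\log N^2-3w_1h\big)\ge\PP(\NN\ge k)\ge e^{-Ch}.
\end{equation}
Represent the field as $\psi_v=\langle b_v,g\rangle$, where $g$ is a standard
Gaussian vector and $\|b_v\|_2^2=\VV(\psi_v)\le C\log N$. The $k$-th largest
coordinate of a vector is a $1$-Lipschitz function for the supremum norm, so
$\xi$ is a $Ch$-Lipschitz function of $g$ for the Euclidean norm. By Gaussian
concentration (Lemma \ref{lem:standard}(c)),
\begin{equation}\label{eq:conc}
  \PP\Big(\big|\xi-\EE[\xi]\big|\ge\frac\eps3\log N^2\Big)\le N^{-c}.
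\end{equation}
For large $N$ we have $e^{-Ch}>N^{-c}$, so the event in \eqref{eq:weak} is not
contained in the event in \eqref{eq:conc}. This forces
\[
  \EE[\xi]\ge\Big(\gamma-\frac\eps3\Big)\log N^2-3w_1h
  \ge\Big(\gamma-\frac{2\eps}3\Big)\log N^2 .
\]
Using \eqref{eq:conc} once more, $\xi\ge(\gamma-\eps)\log N^2$ with probability
at least $1-N^{-c}$. On that event,
$|\HH_N^{\gamma-\eps}|\ge k\ge N^{2\Ent_\gamma-\eps}$ by \eqref{eq:first}.
\end{proof}

\subsection{First order of the maximum}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Apply Lemmas \ref{lem:upper} and \ref{lem:lower} with $\gamma=\gamma^\star$, for
which $\Ent_\gamma=0$. With probability at least $1-2N^{-c}$, the set
$\HH_N^{\gamma^\star+\eps}$ is empty and the set $\HH_N^{\gamma^\star-\eps}$ is
not.
\end{proof}

\subsection{Log-number of high points}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Let $0<\gamma<\gamma^\star$ and let $\eps>0$ be small. Apply Lemma
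\ref{lem:upper} at the level $\gamma-\eps$ and Lemma \ref{lem:lower} at the
level $\gamma+\eps$. With probability at least $1-2N^{-c}$,
\[
  N^{2\Ent_{\gamma+\eps}-\eps}\le|\HH_N^\gamma|\le N^{2\Ent_{\gamma-\eps}}.
\]
The claim follows from the continuity of $\gamma\mapsto\Ent_\gamma$. For
$\gamma=0$, where $\Ent_0=1$, the lower bound is the same and the upper bound
is $|\HH_N^0|\le(N+1)^2$.
\end{proof}

\appendix

\section{Technical lemmas}

Write $\log_+t=\log(t\vee1)$. We use two classical facts. The first is the
Markov property of the GFF, see e.g.\ \citet{Biskup}: for $v\in V_N$,
$s\in[0,1]$ and $B=[v]_s$,
\begin{equation}\label{eq:markov}
  \phi_v(s)=\mathscr{E}_v\big[\phi_{W_{\tau_{\partial B}}}\big],\qquad
  \VV\big(\phi_v-\phi_v(s)\big)=G_B(v,v).
\end{equation}
The second is the existence of the potential kernel, see
\citet[Section 1.6]{Lawler}. In our normalization, it is a function $a$ on
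$\Z^2$ such that
\[
  a(x)=\log_+\|x\|+O(1),\qquad
  \mathscr{E}_x[a(W_1)]-a(x)=\tfrac\pi2\,1_{\{x=0\}}.
\]
By optional stopping, for every box $B$,
\begin{equation}\label{eq:potential}
  G_B(x,y)=\mathscr{E}_x\big[a(W_{\tau_{\partial B}}-y)\big]-a(x-y),
  \qquad x\in B,\ y\in\Z^2 .
\end{equation}

Part (b) of the next lemma plays the role of Lemma 12 of \citet{BDG} and of its
extension up to the boundary in \citet{AO}. The point of our proof is that a
\emph{lower} bound on a covariance suffices, and such a bound survives
averaging.

\begin{lemma}\label{lem:green}
Uniformly in $N\ge2$, $s\in[0,1]$ and $u,v\in V_N$:
\begin{enumerate}
\item[(a)] $\VV(\phi_v(s))=\log_+(d_v/N^{1-s})+O(1)$;
\item[(b)] $\VV(\phi_u(s)-\phi_v(s))\le C$ whenever $\|u-v\|\le N^{1-s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a box, let $x,y\in B$, and let $d$ be the distance from $y$ to
$\partial B$. Since $\|W_{\tau_{\partial B}}-y\|\ge d$, formula
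\eqref{eq:potential} gives
\begin{equation}\label{eq:green.lower}
  G_B(x,y)\ge\log_+d-\log_+\|x-y\|-C .
\end{equation}
Let $\bar y$ be the mirror image of $y$ in a side of $B$ nearest to $y$. Then
$\|y-\bar y\|=2d$ and $G_B(y,\bar y)=0$, and $\|z-y\|\le\|z-\bar y\|$ for all
$z\in B$. Subtracting \eqref{eq:potential} for the pair $(y,\bar y)$ from
\eqref{eq:potential} for the pair $(y,y)$, we get
$G_B(y,y)\le a(y-\bar y)+C$. Together with \eqref{eq:green.lower}, this shows
\begin{equation}\label{eq:green.diag}
  G_B(y,y)=\log_+d+O(1).
\end{equation}

(a) Put $r=N^{1-s}\ge1$. The distance from $v$ to $\partial[v]_s$ is
$d_v\wedge\lfloor r/2\rfloor$. By \eqref{eq:markov} and \eqref{eq:green.diag},
\begin{align*}
  \VV(\phi_v(s))=G_{V_N}(v,v)-G_{[v]_s}(v,v)
  &=\log_+d_v-\log_+(d_v\wedge r)+O(1)\\
  &=\log_+(d_v/r)+O(1).
\end{align*}

(b) We may assume $s>0$. For all $x\in[u]_s$ and $y\in[v]_s$, we claim that
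\[
  G_{V_N}(x,y)\ge\log_+(d_v/r)-C .
\]
If $d_v\le r$, this holds because $G_{V_N}\ge0$. Otherwise $d_y\ge d_v/2$ and
$\|x-y\|\le2r$, and the claim follows from \eqref{eq:green.lower}. By
\eqref{eq:markov}, $\Cov(\phi_u(s),\phi_v(s))$ is an average of such values
$G_{V_N}(x,y)$. So, by (a),
\[
  \Cov\big(\phi_u(s),\phi_v(s)\big)\ge\VV(\phi_v(s))-C .
\]
Adding the same inequality with $u$ and $v$ exchanged gives (b).
\end{proof}

We finish by stating the textbook results quoted in Lemma \ref{lem:lower}. For
(c), see \citet[Theorem 5.6]{BLM}.

\begin{lemma}\label{lem:standard}
\leavevmode
\begin{enumerate}
\item[(a)] \emph{(Cameron--Martin)} Let $(Z,X_1,\dots,X_n)$ be a centered
Gaussian vector. Under the measure with density $e^{Z-\VV(Z)/2}$, the vector
$(X_i-\Cov(X_i,Z))_{i\le n}$ has the original law of $(X_i)_{i\le n}$.
\item[(b)] \emph{(Paley--Zygmund)} If $X\ge0$ and $0<\EE[X^2]<\infty$, then
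\[
  \PP\big(X\ge\tfrac12\EE[X]\big)\ge\frac{\EE[X]^2}{4\,\EE[X^2]}.
\]
\item[(c)] \emph{(Gaussian concentration)} If $g$ is a standard Gaussian vector
in $\R^n$ and $f:\R^n\to\R$ is $L$-Lipschitz for the Euclidean norm, then for
all $t>0$,
\[
  \PP\big(|f(g)-\EE[f(g)]|\ge t\big)\le2e^{-t^2/(2L^2)}.
\]
\end{enumerate}
\end{lemma}

\end{document}
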